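\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Partitions weighted by M\"obius convolutions]{A short proof of the bound for partitions weighted by M\"obius convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_w(n)$ be the coefficient of $z^n$ in $\prod_{m\ge1}(1-z^m)^{-w(m)}$, where $w$ is a convolution power of the M\"obius function. We give a short proof of the theorem of Basak, Robles and Zaharescu that $|p_w(n)|\le\exp(O(\sqrt n/(\log n)^B))$ for every $B>0$. The only non-elementary input is the Siegel--Walfisz theorem. We also show that their asymptotic equality between even and odd admissible partitions needs no analytic number theory: it follows from the exchange $2\leftrightarrow1+1$ and a double count.
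\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Color a squarefree integer $m$ blue if $\mu(m)=1$ and red if $\mu(m)=-1$. In particular, $1$ is blue and $2$ is red. The following notion is due to Basak, Robles and Zaharescu \cite{BRZ}.

\begin{definition}
A partition into squarefree parts is \textit{admissible} if no red part is repeated. It is \textit{even} or \textit{odd} according to the parity of its number of red parts.
\end{definition}

Let $\mathcal E(n)$ and $\mathcal O(n)$ count the even and the odd admissible partitions of $n$, and put $\mathcal A(n)=\mathcal E(n)+\mathcal O(n)$. For an arithmetic function $w$ of polynomial growth, define $p_w(n)$ by
\begin{equation}\label{eq:gen}
\Psi_w(z)=\prod_{m=1}^\infty(1-z^m)^{-w(m)}=\sum_{n=0}^\infty p_w(n)z^n,\qquad |z|<1.
\end{equation}
Expanding the product shows that $p_\mu(n)=\mathcal E(n)-\mathcal O(n)$. One is thus led to ask how much cancellation there is in $p_\mu(n)$, and more generally in $p_{\mu_k}(n)$, where $\mu_k=\mu*\cdots*\mu$ has $k$ factors.

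\subsection{Survey of previous results}
These questions were answered in \cite{BRZ} by the circle method. That proof quotes Type I and Type II estimates from \cite[Chapter 23]{K} and extends them to approximations $|\alpha-a/q|\le\gamma/q^2$. It uses them to bound exponential sums over $\mu$, and reaches $\mu*\mu$ by a second bilinear decomposition and an optimization. It then analyzes $\log\Psi_{\mu*\mu}(\rho\e(\theta))$ separately on major and minor arcs, following the rational approximations of the multiples $j\theta$. Dong, Robles, Zaharescu and Zeindler \cite{DRZZ} later shortened the passage to general $\gamma$ and sharpened the minor arc bounds for $\mu_k$, and Robles \cite{R} refined the bound for $\mu$. Both papers also rest on a quoted Type II estimate.

Our starting point is closer to the work of Daniels \cite[\S4]{Dan} on the different product $\prod_m(1-\mu(m)z^m)^{-1}$. He bounds one part of its logarithm on the whole circle at once, by quoting Davenport's estimate \cite{Dav} for $\sum_{n\le X}\mu(n)\e(n\alpha)$, which is uniform in $\alpha$. We shall prove that estimate rather than quote it.

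\subsection{Main results}
Our first result is \cite[Theorem 1.1]{BRZ}. We prove it by counting alone.

\begin{theorem}\label{thm:parity}
We have $\mathcal E(n)\sim\mathcal O(n)$ as $n\to\infty$.
\end{theorem}

The second is the main estimate of \cite{BRZ}. It is proved there for $k=2$ as Theorem 1.2, and stated for all $k$ in Remark 1.1.

\begin{theorem}\label{thm:main}
For every integer $k\ge1$ and every $B>0$ there is a constant $C=C(k,B)$ such that
\begin{equation}\label{eq:main}
|p_{\mu_k}(n)|\le\exp\bigg(\frac{C\sqrt n}{(\log n)^B}\bigg)\qquad\text{for all } n\ge2.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{BRZ} the result is written as a bound for $\log p_{\mu*\mu}(n)$. Since the integers $p_{\mu_k}(n)$ need not be positive, this is to be read as \eqref{eq:main}.
\end{remark}

Theorem \ref{thm:main} will follow from a bound for exponential sums.

\begin{theorem}\label{thm:sums}
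For every integer $k\ge1$ and every $A>0$, uniformly for $\alpha\in\R$ and $X\ge1$,
\[
\sum_{n\le X}\mu_k(n)\e(n\alpha)\ll_{k,A}\frac{X}{(1+\log X)^A}.
\]
\end{theorem}

For $k=1$ this is Davenport's theorem, and we claim no novelty for its extension to larger $k$. Three observations keep the whole argument short.
\begin{enumerate}
\item A bound valid for \textit{all} $\alpha$ survives Dirichlet convolution, and the coefficients of $\log\Psi_{\mu_k}$ are the convolution of $k$ copies of $\mu$ with $1/n$. So neither $\mu_k$ nor $\Psi_{\mu_k}$ needs any Diophantine analysis.
\item For $\mu$ itself it suffices to work at exact fractions $a/q$ and to truncate at a power of $\log X$. The Type I sums then cancel by periodicity, and no spacing lemma is needed.
\item A weight in the Cauchy--Schwarz inequality handles the bilinear sum in one step, with no dyadic decomposition.
\end{enumerate}

\begin{remark}
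The individual tools are classical. Identity \eqref{eq:vaughan} is the M\"obius form of Vaughan's identity \cite{V}, and the use of Cauchy--Schwarz on bilinear sums goes back to Vinogradov; see \cite[Chapter 13]{IK}. Working first at rational points is an old device, found for instance in Estermann's account \cite{E} of Vinogradov's method. The hyperbola method of Lemma \ref{lem:conv} is applied in \cite[\S6]{BRZ} to sums over progressions. The double count in Section \ref{sec:parity} adapts an idea of Bateman and Erd\H os \cite{BE}.
\end{remark}

\begin{remark}
The explicit formula and the power-saving estimates in \cite[Theorems 1.3--1.7]{BRZ} are neither used nor reproved here.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:prelim} contains two lemmas. Theorems \ref{thm:sums} and \ref{thm:main} are proved in Sections \ref{sec:sums} and \ref{sec:main}. Section \ref{sec:parity} proves Theorem \ref{thm:parity} and can be read on its own. Section \ref{sec:converse}, which is not needed for the proofs, shows that the Siegel--Walfisz input cannot be avoided.

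\section{Preliminary Lemmas}\label{sec:prelim}

\subsection{Notations}
\begin{itemize}
\item For $X\ge1$ we put $L=1+\log X$, so that $\sum_{n\le X}1/n\le L$.
\item We write $\e(x)=\exp(2\pi ix)$ and $S_f(X,\alpha)=\sum_{n\le X}f(n)\e(n\alpha)$.
\item The distance from $x$ to the nearest integer is $\norm{x}$. If $x\notin\mathbb Z$, the sum of $\e(nx)$ over any interval of integers $n$ has modulus at most $1/(2\norm{x})$.
\item The number of ordered factorizations of $n$ into $k$ factors is $d_k(n)$, and $d=d_2$.
\end{itemize}

\subsection{Exponential sums and Dirichlet convolutions}

\begin{definition}
An arithmetic function $f$ is \textit{uniform} if, for $X\ge1$,
\begin{enumerate}
\item[(i)] $\sum_{n\le X}|f(n)|/n\ll L^{D}$ for some constant $D$, and
\item[(ii)] $\sup_{\alpha\in\R}|S_f(X,\alpha)|\ll_A XL^{-A}$ for every $A>0$.
\end{enumerate}
\end{definition}

For example, $\eta(n):=1/n$ is uniform, because $|S_\eta(X,\alpha)|\le L$.

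\begin{lemma}\label{lem:conv}
If $f$ and $g$ are uniform, then so is $f*g$.
\end{lemma}

\begin{proof}
The sum in (i) for $f*g$ is at most the product of the sums for $f$ and $g$. For (ii), we split the pairs $m,n$ with $mn\le X$ according to whether $m\le\sqrt X$. This gives
\[
S_{f*g}(X,\alpha)=\sum_{m\le\sqrt X}f(m)S_g(X/m,m\alpha)+\sum_{n\le\sqrt X}g(n)\Big(S_f(X/n,n\alpha)-S_f(\sqrt X,n\alpha)\Big).
\]
Each exponential sum on the right has length at least $\sqrt X$, and $1+\log\sqrt X\ge L/2$. Hence
\[
S_{f*g}(X,\alpha)\ll_A XL^{-A}\sum_{n\le X}\frac{|f(n)|+|g(n)|}{n}.
\]
Since $A$ is arbitrary, (i) completes the proof.
\end{proof}

\subsection{The M\"obius function in arithmetic progressions}
We quote the classical Siegel--Walfisz theorem for $\mu$, as does \cite{BRZ}. A weak form is enough.

\begin{lemma}[Siegel--Walfisz]\label{lem:SW}
Let $A>0$. For $1\le Y\le X$ and all integers $q\ge1$ and $r$,
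\[
\sum_{\substack{n\le Y\\ n\equiv r\bmod q}}\mu(n)\ll_A XL^{-A}.
\]
\end{lemma}

\begin{proof}
We may assume $Y\ge2$. If $q\le(\log Y)^A$, the sum is $\ll_AY\exp(-c_A\sqrt{\log Y})$ for some $c_A>0$; see \cite[Lemma 6]{Dav}. Otherwise it has at most $Y(\log Y)^{-A}+1$ terms. Both bounds are $\ll_AXL^{-A}$.
\end{proof}

\section{Proof of Theorem \ref{thm:sums}}\label{sec:sums}

\subsection{Rational points}

\begin{lemma}\label{lem:rational}
Let $U\ge1$, $(a,q)=1$ and $U^3<q\le X/U^3$. Then, for $1\le Y\le X$,
\[
|S_\mu(Y,a/q)|\le 6XL^3U^{-1/2}.
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_{\le}+\mu_{>}$, the two pieces being supported on $n\le U$ and on $n>U$. Expanding $(\mu-\mu_\le)*(\mu-\mu_\le)*1$ and using M\"obius inversion, we find that
\begin{equation}\label{eq:vaughan}
\mu=2\mu_\le-\mu_\le*\mu_\le*1+\mu_>*g,\qquad\text{where } g=\mu_>*1.
\end{equation}
The first term contributes at most $2U\le2X/U$ to $|S_\mu(Y,a/q)|$. The second contributes at most $U^2$ sums of the form $\pm\sum_{\ell\le Y/b}\e(ab\ell/q)$ with $1\le b\le U^2<q$. In each of them any $q$ consecutive terms cancel, so their total is at most $U^2q\le X/U$ in modulus.

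Since $g(n)=0$ for $n\le U$, the third term contributes
\[
T=\sum_{n\le X}g(n)G(n),\qquad\text{where } G(n)=\sum_{\substack{U<m\le X/U\\ mn\le Y}}\mu(m)\e(amn/q).
\]
We have $g(n)^2\le d(n)^2\le d_4(n)$, the last inequality being checked on prime powers. Therefore $\sum_{n\le X}g(n)^2/n\le L^4$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
|T|^2\le L^4\sum_{n\ge1}n|G(n)|^2\le2L^4\sum_{U<m\le X/U}\ \sum_{0\le h<m}\bigg|\sum_{n\le Y/m}n\e(ahn/q)\bigg|.
\end{equation}
Here we expanded the square and called its two variables $m$ and $m-h$, with $m$ the larger.

The innermost sum equals $\sum_{j\le Y/m}\sum_{j\le n\le Y/m}\e(ahn/q)$, which consists of at most $X/m$ geometric sums. As $h$ runs over $q$ consecutive integers, $ah$ runs over all residues modulo $q$. Such a block of values of $h$ therefore contributes at most
\[
\frac Xm\bigg(\frac Xm+\sum_{r=1}^{q-1}\frac1{2\norm{r/q}}\bigg)\le\frac{XL}m\bigg(\frac Xm+q\bigg).
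\]
The range $0\le h<m$ is covered by at most $m/q+1$ blocks, so \eqref{eq:cs} yields
\[
|T|^2\le2X^2L^5\sum_{U<m\le X/U}\frac1m\bigg(\frac1q+\frac mX+\frac1m+\frac qX\bigg).
\]
Each of the four fractions in the bracket is at most $1/U$. Thus $|T|^2\le8X^2L^6/U$, and the lemma follows on adding the three contributions.
\end{proof}

\subsection{Arbitrary points}
By Lemma \ref{lem:conv}, it suffices to show that $\mu$ is uniform. Condition (i) is clear. For (ii), fix $A>0$ and put $U=L^{2A+6}$ and $Q=U^3$. We may assume $X\ge Q$, since otherwise $X$ is bounded in terms of $A$. Given $\alpha$, Dirichlet's approximation theorem provides a reduced fraction $a/q$ with $q\le X/Q$ and $|\alpha-a/q|\le Q/(qX)$. By partial summation,
\begin{equation}\label{eq:partial}
|S_\mu(X,\alpha)|\le\bigg(1+\frac{2\pi Q}q\bigg)\max_{1\le Y\le X}|S_\mu(Y,a/q)|.
\end{equation}
If $q>Q$, then Lemma \ref{lem:rational} shows that \eqref{eq:partial} is $\ll XL^3U^{-1/2}=XL^{-A}$. If $q\le Q$, we split $S_\mu(Y,a/q)$ into $q$ residue classes and apply Lemma \ref{lem:SW} with exponent $7A+18$. Then \eqref{eq:partial} is $\ll_A QXL^{-7A-18}=XL^{-A}$. Hence $\mu$ is uniform, and so is every $\mu_k$. \qed

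\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We prove the bound for any uniform weight $w$. Implied constants may depend on $w$ and $B$. By (i), $w$ has polynomial growth. Taking logarithms in \eqref{eq:gen}, we get $\Psi_w=\exp\Phi$, where
\[
\Phi(z)=\sum_{m,j\ge1}\frac{w(m)}jz^{mj}=\sum_{N\ge1}c(N)z^N,\qquad c=w*\eta.
\]
The function $c$ is uniform by Lemma \ref{lem:conv}. Fix $n\ge2$. Applying (ii) separately for $N\le n^{1/4}$ and for $N>n^{1/4}$, we obtain
\[
S_c(N,\theta)\ll n^{1/4}+\frac N{(\log n)^{2B}}\qquad\text{for all } N\ge1 \text{ and } \theta\in\R.
\]
Let $R=\sqrt n(\log n)^B$ and $\rho=\exp(-1/R)$. Since $(1-\rho)\sum_{N\ge1}N\rho^N=\rho/(1-\rho)\le R$, Abel summation gives
\[
\Phi(\rho\e(\theta))=(1-\rho)\sum_{N\ge1}S_c(N,\theta)\rho^N\ll n^{1/4}+\frac R{(\log n)^{2B}}\ll\frac{\sqrt n}{(\log n)^B}
\]
for every $\theta$. By Cauchy's inequality for Taylor coefficients,
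\[
|p_w(n)|\le\rho^{-n}\max_{|z|=\rho}|\Psi_w(z)|\le\exp\bigg(\frac nR+O\bigg(\frac{\sqrt n}{(\log n)^B}\bigg)\bigg).
\]
As $n/R=\sqrt n/(\log n)^B$, the choice $w=\mu_k$ proves \eqref{eq:main}. \qed

\begin{remark}
The indicator function of the squares is trivially uniform, and its convolution with $\mu$ is the Liouville function $\lambda$. So \eqref{eq:main} also holds for $\lambda$ and its convolution powers; compare \cite[Remark 1.2]{BRZ}.
\end{remark}

\section{Proof of Theorem \ref{thm:parity}}\label{sec:parity}

\subsection{An involution}
Take an admissible partition of $n$. If it contains the part $2$, replace that part by $1+1$. If it contains no $2$ but at least two ones, replace $1+1$ by $2$. These operations are inverse to each other and change the parity. Hence
\[
|\mathcal E(n)-\mathcal O(n)|\le\operatorname{card}(\mathcal F),
\]
where $\mathcal F$ is the set of admissible partitions of $n$ with no $2$ and at most one $1$.

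\subsection{A double count}
Let $K\ge1$ be an integer. Given $\pi\in\mathcal F$ and a size $b>1$ that occurs in $\pi$, break one part of size $b$ into $b$ ones. The result is an admissible partition of $n$. If it has $t$ ones, then $b\in\{t-1,t\}$, so it arises from at most two pairs $(\pi,b)$. Thus at most $2\mathcal A(n)/K$ members of $\mathcal F$ have more than $K$ distinct part sizes. Every other member is described by a list of $K$ pairs (size, multiplicity) in $\{1,\dots,n\}^2$, with repetitions allowed. Consequently
\begin{equation}\label{eq:count}
|\mathcal E(n)-\mathcal O(n)|\le\frac{2\mathcal A(n)}K+n^{2K}.
\end{equation}

Since $\sum_{\ell\ge2}\ell^{-2}<2/3$, the interval $(1,\sqrt n]$ contains at least $\sqrt n/3$ squarefree integers when $n$ is large. Any set of them has sum at most $n$, and can be completed with ones to an admissible partition of $n$. So $\mathcal A(n)\ge2^{\sqrt n/3}$. We divide \eqref{eq:count} by $\mathcal A(n)$, let $n\to\infty$, and then let $K\to\infty$. This gives $\mathcal E(n)-\mathcal O(n)=o(\mathcal E(n)+\mathcal O(n))$, as required. \qed

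\begin{remark}
The same lower bound for $\mathcal A(n)$, together with Theorem \ref{thm:main} for $k=1$, gives the sharper relation $\mathcal E(n)/\mathcal O(n)=1+O(2^{-\sqrt n/4})$.
\end{remark}

\section{Necessity of the Siegel--Walfisz theorem}\label{sec:converse}

We end by showing that Theorem \ref{thm:main} implies Lemma \ref{lem:SW}, so that any proof of it must use or reprove that lemma. Assume \eqref{eq:main} for $k=1$ and all $B$. Define $\Phi$ and $c$ as in Section \ref{sec:main} with $w=\mu$, so that $c(n)=n^{-1}\prod_{p\mid n}(1-p)$.

Fix $A>0$, let $X$ be large, and let $|z|=\rho=\exp(-1/X)$. For $n\ge2$ we have
\[
\frac{C\sqrt n}{(\log n)^A}\le\frac n{2X}+O_A(XL^{-2A}).
\]
This is trivial for $n\le X$, and follows from the arithmetic-geometric mean inequality for $n>X$. Summing the series \eqref{eq:gen}, we deduce that $\operatorname{Re}\Phi(z)\le O_A(XL^{-2A})$.

Now choose a power of two $q$ with $L^A\le q<2L^A$. Then $|c(n)|\le1/q$ whenever $q\mid n$, and so
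\[
\bigg|\sum_{b=0}^{q-1}\Phi(z\e(b/q))\bigg|=q\bigg|\sum_{q\mid n}c(n)z^n\bigg|\le\frac Xq.
\]
Applying the upper bound for $\operatorname{Re}\Phi$ to the terms with $b\ne0$ gives a lower bound for the term $b=0$. Hence $|\operatorname{Re}\Phi(z)|\ll_AXL^{-A}$. It follows that
\[
S_c(X,\alpha)=2\int_0^1\big(\operatorname{Re}\Phi(\rho\e(\alpha+\theta))\big)\sum_{n\le X}\rho^{-n}\e(-n\theta)\,d\theta\ll_AXL^{1-A},
\]
because the sum over $n$ is $\ll\min(X,1/\norm\theta)$. So $c$ is uniform. The Dirichlet inverse $\mu(n)/n$ of $\eta$ is trivially uniform, and therefore $\mu$ is uniform by Lemma \ref{lem:conv}. Detecting residue classes with additive characters now gives Lemma \ref{lem:SW}.

\end{document}
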